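\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\spr}{sp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[Non-negative integral matrices of least dimension]{Non-negative integral matrices with given eigenvalues and least dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

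\begin{abstract}
The Perron--Frobenius degree of a Perron number $\lambda$ is the least dimension of a primitive integral matrix with spectral radius $\lambda$. We determine it exactly for almost all Perron numbers of each algebraic degree: it is the least dimension of a non-negative \emph{real} matrix that has spectral radius $\lambda$ and has all conjugates of $\lambda$ as eigenvalues. This comes from a local--global principle for the non-negative inverse eigenvalue problem in each fixed dimension $n$. An integer polynomial with a large dominant root that is realisable over the reals, with a small margin, is realisable over the integers in the same dimension. The only possible exceptions form a sparse set of irreducible polynomials of degree exactly $n$, and for these one extra dimension suffices. The main tool is an approximation theorem of Linnik type for integral matrices with prescribed eigenvalues, valid in all dimensions.
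\end{abstract}

\maketitle

\section{Introduction}

A \emph{Perron number} is a real algebraic integer $\lambda\geq 1$ whose other Galois conjugates have absolute value less than $\lambda$. A non-negative matrix is \emph{primitive} if one of its powers is \emph{positive}, meaning that all entries are positive. Lind \cite{Lin84} proved that the spectral radii of primitive integral matrices are exactly the Perron numbers. The least dimension of such a matrix with spectral radius $\lambda$ is the \emph{Perron--Frobenius degree} $d_{PF}(\lambda)$. In dynamical terms, it is the least number of vertices of a graph whose edge shift is mixing and has entropy $\log\lambda$. We write $d_{PF}^{irr}(\lambda)$ for the least dimension when irreducible matrices are allowed.

One obstruction to small dimension has nothing to do with integrality of the entries. The conjugates of $\lambda$ must all be eigenvalues, and non-negativity restricts where the eigenvalues of a real matrix can lie.

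\begin{definition}
Let $r>0$ and let $q$ be a monic real polynomial. The pair $(r,q)$ is \emph{realisable in dimension $n$} if some non-negative real $n\times n$ matrix has spectral radius $r$ and characteristic polynomial divisible by $(x-r)q(x)$. If $\lambda$ is a Perron number with minimal polynomial $(x-\lambda)q(x)$, its \emph{real degree} $d_{\R}(\lambda)$ is the least $n$ such that $(\lambda,q)$ is realisable in dimension $n$.
\end{definition}

The real degree depends only on the ratios of the conjugates to $\lambda$, and
\begin{equation}\label{eq:chain}
d_{\R}(\lambda)\leq d_{PF}^{irr}(\lambda)\leq d_{PF}(\lambda).
\end{equation}
Our first result says that there is almost never a further obstruction.

\begin{thm}\label{thm:typical}
Fix $d\geq 2$. Among the Perron numbers $\lambda\leq T$ of algebraic degree $d$, the proportion satisfying
\[ d_{PF}(\lambda)=d_{PF}^{irr}(\lambda)=d_{\R}(\lambda) \]
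tends to $1$ as $T\to\infty$.
\end{thm}

We deduce this from a statement about individual polynomials. Call the largest absolute value of a root of a polynomial its \emph{height}. The number of monic integer polynomials of degree $n$ and height at most $T$ has order $T^{n(n+1)/2}$.

\begin{thm}\label{thm:local-global}
For every $n\geq 2$ there are constants $\eta>0$ and $\Lambda>1$, and a set $\EE_n$ of irreducible polynomials of degree $n$, with $O(T^{n(n+1)/2-\eta})$ members of height at most $T$, such that the following holds. Let $P=(x-\lambda)q(x)$ be a monic integer polynomial with $\lambda\geq\Lambda$, and suppose that $(\lambda-\lambda^{1-\eta},q)$ is realisable in dimension $n$.
\begin{enumerate}[a)]
\item If $P\notin\EE_n$, then some positive integral $n\times n$ matrix has spectral radius $\lambda$ and characteristic polynomial divisible by $P$.
\item If $P\in\EE_n$, then $xP$ is the characteristic polynomial of a positive integral matrix of dimension $n+1$.
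\end{enumerate}
\end{thm}

Part a) applies to \emph{every} polynomial that is reducible or has degree less than $n$. In particular, let $\lambda\geq\Lambda$ be a Perron number of degree $d$ and real degree $n$, and suppose that realisability in dimension $n$ survives lowering $\lambda$ by $\lambda^{1-\eta}$. Then
\[ d_{PF}(\lambda)=n \quad\text{if } n>d, \qquad\qquad d_{PF}(\lambda)\in\{d,d+1\}\quad\text{if } n=d. \]
Applied to polynomials divisible by a power of $x$, the theorem shows that, with the same margin, a prescribed non-zero spectrum needs no more zeros over $\Z$ than over $\R$, provided at least one zero is used. For the inverse eigenvalue problem itself we obtain the following.

\begin{thm}\label{thm:niep}
Fix $n\geq 2$. Consider the monic integer polynomials of degree $n$ and height at most $T$ that are characteristic polynomials of non-negative real matrices. The proportion of them that are characteristic polynomials of positive integral matrices tends to $1$ as $T\to\infty$.
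\end{thm}

These results rest on an approximation theorem in which positivity plays no part. Write $\chi_M$ for the characteristic polynomial of $M$ and $\|M\|$ for its Euclidean operator norm.

\begin{thm}\label{thm:approx}
For every $n\geq 2$ there is $\eta_0>0$ with the following property. For each sufficiently large $T$ there is a set $\EE_n(T)$ of at most $T^{n(n+1)/2-\eta_0}$ irreducible polynomials of degree $n$ such that, whenever $M$ is a real $n\times n$ matrix with $\|M\|\leq T$ and $P\notin\EE_n(T)$ is a monic integer polynomial dividing $\chi_M$, there is an integral matrix $A$ with
\[ P\mid\chi_A \qquad\text{and}\qquad \|A-M\|\leq T^{1-\eta_0}. \]
\end{thm}

\begin{remark}
Equality in \eqref{eq:chain} fails for infinitely many Perron numbers of degree $8$, and the margin in Theorem \ref{thm:local-global} cannot be dropped; see Example \ref{ex:eight}. We do not know whether $\EE_n$ can be taken empty. The constant $\Lambda$ is ineffective, because the proof uses the Brauer--Siegel theorem.
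\end{remark}

\subsection{Previous work}
Lind \cite{Lin84} noted that $d_{PF}(\lambda)$ exceeds the algebraic degree when $\lambda$ has negative trace. Yazdi \cite{Yaz21} gave a lower bound in terms of the position of the two largest conjugates. In \cite{Yaz22}, the starting point of this article, he proved
\[ d_{PF}^{irr}(\lambda)\leq\Big(\frac{8d}{1-\rho}\Big)^{d^2}\sqrt{|D|} \]
for $d\geq3$, together with a version for primitive matrices. Here $D$ is the discriminant of $\Q(\lambda)$, and $\rho$ is the largest ratio $|\lambda'|/\lambda$ over the other conjugates $\lambda'$. He expected that some arithmetic factor is unavoidable, and asked whether $d_{PF}$ and $d_{PF}^{irr}$ always agree \cite[Section 5]{Yaz22}. Theorem \ref{thm:typical} shows that for almost all $\lambda$ they agree, and that even their exact value is independent of the arithmetic.

Boyle and Handelman \cite{BH91} characterised the non-zero spectra of primitive real matrices, and Kim, Ormes and Roush \cite{KOR00} did so for integral matrices. Both theorems allow as many zero eigenvalues as needed; Laffey \cite{Laf12} bounded their number in the real case. In a fixed dimension the real problem is semi-algebraic, hence decidable, but explicit solutions are known only in low dimensions; see for example \cite{LL78}. We reduce the integral problem to the real one and add nothing to the latter.

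For irreducible $P$ of degree $n$, the distribution of integral matrices with characteristic polynomial $P$ is a problem of Linnik, which translates into the distribution of periodic torus orbits in the space of lattices. Equidistribution theorems were proved by Duke \cite{Duk88} for $n=2$, by Einsiedler, Lindenstrauss, Michel and Venkatesh \cite{ELMV11} for $n=3$, and by Lemke Oliver, Thorner and Zaman \cite{LTZ24} for almost all totally real fields of prime degree. Theorem \ref{thm:approx} gives density rather than equidistribution, but it holds for all degrees and signatures, with a polynomial rate. Two of our ingredients are familiar in that subject. One is to play the divisor bound against Siegel's lower bound to keep ideal lattices out of the far cusp, as in \cite{ELMV12}. The other is to use Hecke operators to produce integral points, as in \cite{COU01,GO03}.

\subsection{Idea of the proof}
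The construction in \cite{Yaz22} takes place in the ring of integers of $\Q(\lambda)$, and the arithmetic factor pays for the distortion of that lattice. We let the lattice vary. Among the ideals of $\Z[\lambda]$ of large norm there are many whose distortion is at most $T^{\epsilon}$. This produces integral matrices that agree with the target $M$ up to a conjugation of size $T^\epsilon$.

To remove the conjugation we pass to a sublattice. The sublattices of index $p^k$ containing $p\Z^n$ come in nearly every shape, so one of them has the shape we need. The difficulty is that it must also be invariant. If the matrix is block triangular, invariance can be forced by changing an off-diagonal block by at most $p$, which leaves the eigenvalues alone; see \textbf{Steps 1--2}. If $P$ is irreducible of degree $n$, we show instead that almost every integral matrix already preserves sublattices of every shape. Each $P$ belongs to so many matrices that few polynomials can belong only to the bad ones; see \textbf{Steps 3--5}. Finally, the margin in Theorem \ref{thm:local-global} gives a real matrix whose entries exceed the approximation error, so its integral approximation is positive.

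\subsection{Plan of the paper}
Section \ref{sec:prelim} treats ideal lattices, Hecke operators and non-negative matrices. Theorem \ref{thm:approx} is proved in Section \ref{sec:approx}, and Theorem \ref{thm:local-global} in Section \ref{sec:positive}. Section \ref{sec:typical} contains the proofs of Theorems \ref{thm:typical} and \ref{thm:niep}, followed by examples. Section \ref{sec:questions} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

In Sections \ref{sec:prelim} and \ref{sec:approx} we fix $n\geq 2$. Constants implied by $O(\cdot)$ and $\ll$ depend only on $n$ and on the small parameters named in the argument, and $T$ is assumed large in terms of the same data. Let $G$ be the group of real $n\times n$ matrices of determinant $\pm1$, and put
\[ G(H)=\{h\in G : \|h\|\leq H,\ \|h^{-1}\|\leq H\}. \]
A matrix $M$ maps the lattice $g\Z^n$ into itself exactly when $g^{-1}Mg$ is integral. From $u^{-1}Mu-M=u^{-1}\big(M(u-I)-(u-I)M\big)$ we get
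\begin{equation}\label{eq:conj}
\|u^{-1}Mu-M\|\leq 4\|M\|\,\|u-I\| \qquad\text{if } \|u-I\|\leq \tfrac12.
\end{equation}

\subsection{Ideal lattices}
We use the following consequence of Minkowski's second theorem \cite[Chapters V and VIII]{Cas59}. If a lattice of covolume one in $\R^n$ has no non-zero vector shorter than $t\leq1$, then it equals $g\Z^n$ for some $g\in G$ with
\begin{equation}\label{eq:mink}
\|g\|\ll t^{-(n-1)},\qquad \|g^{-1}\|\leq\|g\|^{n-1}.
\end{equation}
It therefore has $O(R^n)$ points in the ball of radius $R$ about the origin, for every $R\geq t^{-(n-1)}$.

We also use two classical facts about a number field $K$ of degree $n$ whose discriminant has absolute value $D$. Let $\kappa$ be the residue of its zeta function at $1$. A weak form of a theorem of Landau \cite{Lan18} (see also \cite{Sun73}) states that, for $X\geq1$,
\begin{equation}\label{eq:landau}
\#\{\text{non-zero ideals of }\OO_K\text{ of norm at most }X\}=\kappa X+O\big(D X^{1-1/n}\big).
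\end{equation}
The Brauer--Siegel theorem \cite{Bra47} gives $\kappa\gg_{n,s} D^{-s}$ for every $s>0$.

\begin{prop}\label{prop:round}
Let $0<\epsilon<1$, and let $P$ be a monic irreducible integer polynomial of degree $n$ and height at most $T$.
\begin{enumerate}[a)]
\item If $B$ is a real matrix with $\chi_B=P$ and $\|B\|\leq T$, then $g^{-1}Bg$ is integral for some $g\in G(T^\epsilon)$.
\item There are at least $T^{n(n-1)/2-\epsilon}$ integral matrices $A$ with $\chi_A=P$ and $\|A\|\leq T^{1+\epsilon}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\theta$ be a root of $P$, and set
\[ K=\Q(\theta),\quad \OO=\Z[\theta],\quad f=|\disc P|,\quad \delta=\frac{\epsilon}{4n^2},\quad X=T^{2n^3}. \]
Then $D\leq f\ll T^{n(n-1)}$ and $f\OO_K\subset\OO$.

We first produce many ideals of $\OO$. The error term in \eqref{eq:landau} is $O(XT^{-n^2})$, so $\OO_K$ has $\gg XT^{-\delta/4}$ ideals of norm at most $X$. Write each as $\mathfrak{A}\mathfrak{B}$, where the norm of $\mathfrak{A}$ is prime to $f$ and every prime factor of the norm of $\mathfrak{B}$ divides $f$. For any $s>0$, the number of possible $\mathfrak{B}$ is at most
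\[ X^s\prod_{p\mid f}(1-p^{-s})^{-n}\ll_s (Xf)^s. \]
Taking $s$ small, we find at least $2XT^{-\delta}$ ideals $\mathfrak{A}$ whose norm $m$ is at most $X$ and prime to $f$. For each, put $\mathfrak{a}=\mathfrak{A}\cap\OO$. Since $\mathfrak{A}+f\OO_K=\OO_K$, the index of $\mathfrak{a}$ in $\OO$ is $m$. Since $\mathfrak{a}$ contains both $m$ and $f\mathfrak{A}$, we have $\mathfrak{a}\OO_K=\mathfrak{A}$, so these ideals $\mathfrak{a}$ are distinct.

Now let $B$ be any real matrix with $\chi_B=P$ and $\|B\|\leq 2^{n+1}T$. As $P$ has distinct roots, there is a linear isomorphism $\iota\colon K\otimes\R\to\R^n$ with $\iota(\theta y)=B\iota(y)$. Take any such $\iota$, scaled so that $\iota(\OO)$ has covolume one. For non-zero $y\in\OO$ and $v=\iota(y)$,
\begin{equation}\label{eq:norm}
1\leq|N_{K/\Q}(y)|=[\OO:y\OO]=|\det(v,Bv,\dots,B^{n-1}v)|\ll T^{n(n-1)/2}|v|^n.
\end{equation}
Thus $|v|\gg T^{-(n-1)/2}$. Consequently, for $R=X^{1/n}T^{-\delta}$, there are $O(R^n)$ elements $y\in\OO$ with $0<|\iota(y)|\leq R$.

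If such a $y$ lies in $\mathfrak{a}$, then $\mathfrak{A}$ divides $y\OO_K$. The number of divisors of $y\OO_K$ is at most $\tau(|N_{K/\Q}(y)|)^n$, where $\tau$ counts the divisors of an integer. By \eqref{eq:norm} and the divisor bound, this is $O(T^{\delta/2})$. So the number of our ideals that contain such a $y$ is
\[ \ll R^nT^{\delta/2}\leq XT^{-3\delta/2}. \]
At least $XT^{-\delta}$ of the ideals $\mathfrak{a}$ therefore contain none. For each of these, the lattice $m^{-1/n}\iota(\mathfrak{a})$ has covolume one and no non-zero vector shorter than $T^{-\delta}$. By \eqref{eq:mink},
\begin{equation}\label{eq:basis}
\iota(\mathfrak{a})=m^{1/n}g\Z^n,\qquad g\in G,\quad \|g\|\ll T^{(n-1)\delta},\quad \|g^{-1}\|\ll T^{(n-1)^2\delta}.
\end{equation}
This lattice is $B$-invariant, which proves a).

For b), take
\[ \iota\Big(\sum_{i=0}^{n-1}y_i\theta^i\Big)=T^{-(n-1)/2}\,(y_0,Ty_1,\dots,T^{n-1}y_{n-1}). \]
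Then $\iota(\OO)$ has covolume one. Multiplication by $\theta$ becomes the matrix $B$ equal to $T$ times the companion matrix of $T^{-n}P(Tx)$, so $\|B\|\leq2^{n+1}T$. Each ideal in \eqref{eq:basis} gives an integral matrix $A=g^{-1}Bg$ with $\chi_A=P$ and $\|A\|\leq T^{1+\epsilon}$. We bound how often a given $A$ can occur.

Let $b_1,\dots,b_n$ be the basis of $\mathfrak{a}$ corresponding to the columns of $m^{1/n}g$. Let $\ell(y)$ be the coefficient of $\theta^{n-1}$ in $y$, and form the integral row vector $w=(\ell(b_1),\dots,\ell(b_n))$. The last coordinate of $\iota(y)$ is $T^{(n-1)/2}\ell(y)$, so
\[ |w|\ll X^{1/n}T^{(n-1)\delta-(n-1)/2}. \]
Hence there are $O(XT^{n(n-1)\delta-n(n-1)/2})$ possible vectors $w$. The entries of $wA^k$ are the numbers $\ell(\theta^kb_j)$, and the pairing $(y,z)\mapsto\ell(yz)$ on the field $K$ is non-degenerate. So the pair $(A,w)$ determines the $b_j$, and with them $\mathfrak{a}$. The number of distinct matrices $A$ is therefore $\gg T^{n(n-1)/2-n^2\delta}$, which proves b).
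\end{proof}

\subsection{Hecke operators}
Let $p$ be a prime and $1\leq k<n$. A sublattice $L'$ of a lattice $L$ has \emph{type $(p,k)$} if $pL\subset L'$ and $[L:L']=p^k$. Let $\mathcal{L}$ be the space of lattices of covolume one in $\R^n$, with its $G$-invariant probability measure $\mu$. For a function $\phi$ on $\mathcal{L}$, let $\mathcal{T}_{p,k}\phi(L)$ be the average of $\phi(p^{-k/n}L')$ over the sublattices $L'\subset L$ of type $(p,k)$.

We need the spectral gap for these operators, for which see Clozel, Oh and Ullmo \cite{COU01}: there is $\vartheta=\vartheta(n)>0$ such that
\begin{equation}\label{eq:gap}
\Big\|\mathcal{T}_{p,k}\phi-\int\phi\,d\mu\Big\|_2\ll p^{-\vartheta}\|\phi\|_2\qquad\text{for all }\phi\in L^2(\mathcal{L}).
\end{equation}

\begin{lem}\label{lem:hecke}
There is $C=C(n)\geq1$ with the following property. Let $H\geq2$, $h\in G(H)$, $1\leq k<n$, and let $p\geq H^C$ be prime. Then a proportion at least $H^{-C}$ of the sublattices of $\Z^n$ of type $(p,k)$ have the form
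\[ p^{k/n}hu\Z^n\qquad\text{with } u\in G,\quad\|u-I\|\leq1/H. \]
\end{lem}

\begin{proof}
Let $U$ be the set of $v\in G$ for which $\|v-I\|$ and $\|v^{-1}-I\|$ are at most $1/(3H^3)$. Put $E=\{v\Z^n:v\in U\}$ and $F=hE$. These sets have the same measure $\omega$, and $\omega\gg H^{-3n^2}$ because $GL_n(\Z)$ is discrete. By \eqref{eq:gap},
\[ \int_E\mathcal{T}_{p,k}1_F\,d\mu=\omega^2+O(p^{-\vartheta}\omega)\geq\omega^2/2 \]
if $C$ is large enough. So $\mathcal{T}_{p,k}1_F(v\Z^n)\geq\omega/2$ for some $v\in U$, and $\omega/2\geq H^{-C}$ if $C$ is large enough.

For at least this proportion of the sublattices $L\subset\Z^n$ of type $(p,k)$, we have $p^{-k/n}vL=hv'\Z^n$ with $v'\in U$. Then $L=p^{k/n}hu\Z^n$ with $u=(h^{-1}v^{-1}h)v'$, and
\[ \|u-I\|\leq\Big(1+\frac1{3H}\Big)\Big(1+\frac1{3H^3}\Big)-1\leq\frac1H.\qedhere \]
\end{proof}

\subsection{Non-negative matrices}
Write $\spr(A)$ for the spectral radius of $A$, $\mathbf{1}$ for the column vector of ones, and $J=\mathbf{1}\mathbf{1}^t$. Adding a zero row and column shows that if $(r,q)$ is realisable in dimension $n$, then $(r,q)$ and $(r,xq)$ are realisable in dimension $n+1$. The next lemma is standard; the rank one perturbation in a) goes back to A.~Brauer \cite{Bra52}.

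\begin{lem}\label{lem:nonneg}
\leavevmode
\begin{enumerate}[a)]
\item If $(r,q)$ is realisable in dimension $n$ and $s\geq0$, then there is a real $n\times n$ matrix with all entries at least $s/n$, all row sums equal to $r+s$, and characteristic polynomial divisible by $(x-r-s)q$.
\item If all entries of $A$ are at least $c>0$, then every eigenvalue of $A$ other than $\spr(A)$ has absolute value at most $\spr(A)-c$.
\item If $q$ is non-constant and has height at most $r\cos(\pi/m)$, where $m\geq3$, then $(r,q)$ is realisable in dimension $m\deg q$.
\end{enumerate}
\end{lem}

\begin{proof}
a) Let $N$ realise $(r,q)$. For $t>0$, conjugate the positive matrix $N+tJ$ by the diagonal matrix formed from its positive eigenvector. The result is positive and has all row sums equal to $\spr(N+tJ)$. A subsequential limit as $t\to0$ is a non-negative matrix $N_0$ with row sums $r$ and $\chi_{N_0}=\chi_N$. The matrix $N_0+(s/n)J$ multiplies $\mathbf{1}$ by $r+s$ and acts on $\R^n/\R\mathbf{1}$ as $N_0$ does, so it has the required properties.

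b) Let $v$ be the positive eigenvector of $A$ with largest entry $1$. The matrix $A'=A-cv\mathbf{1}^t$ is non-negative and has $v$ as an eigenvector, so $\spr(A')=\spr(A)-c\sum_i v_i\leq\spr(A)-c$. A left eigenvector of $A$ for any other eigenvalue annihilates $v$. It is therefore a left eigenvector of $A'$ with the same eigenvalue.

c) Let $z$ be a root of $q$. Then $z/r$ is a convex combination $\sum_j\alpha_je^{2\pi ij/m}$. If $\Pi$ is the cyclic permutation matrix of dimension $m$, then $r\sum_j\alpha_j\Pi^j$ has spectral radius $r$, and has $z$ and $\bar z$ as eigenvalues. Take the direct sum of one such matrix for each real irreducible factor of $q$, counted with multiplicity, and pad with zeros.
\end{proof}

\section{Proof of Theorem \ref{thm:approx}}\label{sec:approx}

Let $C$ be the constant of Lemma \ref{lem:hecke}. We may assume that $P$ is non-constant. Steps 1 and 2 treat the case where $P$ is reducible or has degree less than $n$, with no exceptions. Steps 3--5 treat irreducible $P$ of degree $n$.

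\medskip
\textbf{Step 1: Making the diagonal blocks integral.}
\medskip

Set $H=T^{1/(C+3)}$, and factor $P=P_1\cdots P_t$ into monic irreducible integer polynomials. The real Schur form of a matrix can be arranged with the eigenvalues in any order that keeps conjugate pairs together. So there is an orthogonal matrix $O$ such that $O^{-1}MO$ is block upper triangular, with diagonal blocks whose characteristic polynomials are $P_1,\dots,P_t$, followed by $\chi_M/P$ if $\deg P<n$. By our assumption on $P$, there are at least two blocks. Each has norm at most $T$.

Apply Proposition \ref{prop:round}a), with $\epsilon=1/(C+3)$, to each of the first $t$ blocks that has dimension at least two. Those of dimension one are already integral. Multiplying $O$ by the resulting block diagonal matrix, we obtain $h\in G(H)$ such that
\[ M_0:=hMh^{-1} \]
is block upper triangular, and its first $t$ diagonal blocks are integral with characteristic polynomials $P_1,\dots,P_t$. Put $k=\deg P_1$, so that $1\leq k<n$, and write
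\[ M_0=\begin{pmatrix}A_{11}&M_{12}\\0&M_{22}\end{pmatrix}, \]
where $A_{11}$ is the first block.

\medskip
\textbf{Step 2: Making a sublattice of the right shape invariant.}
\medskip

Choose a prime $p$ with $2H^C<p\leq4H^C$. Sublattices of $\Z^n$ of type $(p,k)$ correspond to subspaces of $\F_p^n$ of dimension $n-k$. The proportion of these subspaces that are complementary to $\F_p^k\times0$ is at least
\[ \prod_{i\geq1}(1-p^{-i})\geq1-\frac2p>1-H^{-C}. \]
By Lemma \ref{lem:hecke}, one of the complementary subspaces corresponds to a lattice $L=p^{k/n}hu\Z^n$ with $\|u-I\|\leq1/H$. Being complementary, the subspace is a graph. That is, for some integral $k\times(n-k)$ matrix $S$,
\[ L=\{(y,z)\in\Z^k\times\Z^{n-k}: y\equiv Sz \pmod p\}. \]

Let $A_{22}$ be obtained by rounding each entry of $M_{22}$ to a nearest integer. This changes neither the zero blocks nor the integral diagonal blocks. Let $A_{12}$ be an integral matrix whose entries are within $p$ of those of $M_{12}$ and which satisfies
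\[ A_{12}\equiv SA_{22}-A_{11}S\pmod p. \]
Put
\[ A_0=\begin{pmatrix}A_{11}&A_{12}\\0&A_{22}\end{pmatrix}. \]
Then $P$ divides $\chi_{A_0}$, and $\|A_0-M_0\|\leq np$. If $y\equiv Sz$, then $A_{11}y+A_{12}z\equiv SA_{22}z$ modulo $p$, so $A_0L\subset L$. Hence $A=(hu)^{-1}A_0(hu)$ is integral, and $P$ divides $\chi_A$. Finally,
\[ A-M=(hu)^{-1}(A_0-M_0)(hu)+(u^{-1}Mu-M), \]
so \eqref{eq:conj} gives
\begin{equation}\label{eq:error1}
\|A-M\|\ll H^2p+T/H\ll T^{1-1/(C+3)}.
\end{equation}

\medskip
\textbf{Step 3: Most integral matrices preserve sublattices of every shape.}
\medskip

For the rest of the proof set
\[ \delta=\frac1{100(C+3n^2)},\qquad \epsilon=\frac\delta{5n},\qquad H=T^\delta. \]
Call an integral $n\times n$ matrix $A$ \emph{mobile} if, for every $h\in G(H)$, there is $u\in G$ with $\|u-I\|\leq3/H$ such that $(hu)^{-1}A(hu)$ is integral.

\begin{lem}\label{lem:mobile}
At most $T^{n^2-1/4}$ integral matrices of norm at most $T^{1+\epsilon}$ fail to be mobile.
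\end{lem}

\begin{proof}
Let $A$ be a random integral matrix whose entries are independent and uniform in $[-T^{1+\epsilon},T^{1+\epsilon}]$. Fix $h\in G(H)$. For each prime $p$ with $T^{1/3}<p\leq2T^{1/3}$, let $\mathcal{V}_p$ be the set of sublattices of $\Z^n$ of index $p$ that have the form $p^{1/n}hu\Z^n$ with $u\in G$ and $\|u-I\|\leq1/H$. There are at least $p^{n-1}$ sublattices of index $p$, so $|\mathcal{V}_p|\geq H^{-C}p^{n-1}$ by Lemma \ref{lem:hecke}. Let $Z$ be the number of $A$-invariant lattices in $\bigcup_p\mathcal{V}_p$.

A sublattice of index $p$ is the kernel of a non-zero row vector $v$ modulo $p$, and it is $A$-invariant exactly when $vA\in\F_pv$. For a matrix that is uniform modulo $p$, this event has probability $p^{1-n}$. Two different sublattices of index $p$ give linearly independent vectors $v,v'$. Then $vA$ and $v'A$ are independent, and so are the two events. For different primes $p,p'$ and a matrix uniform modulo $pp'$, the events are independent by the Chinese remainder theorem.

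The moduli involved are at most $4T^{2/3}$. So our matrix $A$ lies in each residue class with the uniform probability multiplied by $1+O(T^{-1/3})$. Put
\[ \overline{Z}=\sum_p|\mathcal{V}_p|\,p^{1-n}\gg\frac{H^{-C}T^{1/3}}{\log T}. \]
Then $\mathbb{E}Z=(1+O(T^{-1/3}))\overline{Z}$ and $\mathbb{E}Z^2\leq(1+O(T^{-1/3}))(\overline{Z}^2+\overline{Z})$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cheb}
\mathbb{P}(Z=0)\leq1-\frac{(\mathbb{E}Z)^2}{\mathbb{E}Z^2}\ll H^CT^{-1/3}\log T.
\end{equation}

Now choose $O(H^{3n^2})$ elements $h_j\in G(H)$ such that every $h\in G(H)$ is within $H^{-2}$ of one of them. For such $h$ and $h_j$ we have $h_j=hu'$ with $\|u'-I\|\leq1/H$. If $A$ preserves $p^{1/n}h_ju\Z^n$ with $\|u-I\|\leq1/H$, then $(hu'u)^{-1}A(hu'u)$ is integral and $\|u'u-I\|\leq3/H$. So $A$ is mobile as soon as $Z>0$ for every $h_j$. By \eqref{eq:cheb}, the number of matrices in our box that are not mobile is
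\[ \ll T^{n^2(1+\epsilon)}H^{C+3n^2}T^{-1/3}\log T. \]
Since $n^2\epsilon\leq1/100$ and $H^{C+3n^2}=T^{1/100}$, the lemma follows.
\end{proof}

\textbf{Step 4: Defining the exceptional set.}
\medskip

Let $\EE_n(T)$ consist of the monic irreducible integer polynomials $P$ of degree $n$ and height at most $T$ for which at least one of the following holds:
\begin{enumerate}[(i)]
\item two roots of $P$ are at distance at most $T^{1-\epsilon}$;
\item no mobile matrix of norm at most $T^{1+\epsilon}$ has characteristic polynomial $P$.
\end{enumerate}

Write $P=x^n+a_1x^{n-1}+\dots+a_n$, so that $a_i=O(T^i)$. In case (i) we have $|\disc P|\ll T^{n(n-1)-2\epsilon}$. For fixed $a_1,\dots,a_{n-1}$, the discriminant is a polynomial in $a_n$ of degree $n-1$ with leading coefficient $\pm n^n$. Hence $a_n$ lies within $O(T^{n-2\epsilon/(n-1)})$ of one of the $n-1$ roots of that polynomial. So case (i) contributes $O(T^{n(n+1)/2-2\epsilon/(n-1)})$ polynomials.

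By Proposition \ref{prop:round}b), each polynomial in case (ii) accounts for at least $T^{n(n-1)/2-\epsilon}$ of the matrices counted in Lemma \ref{lem:mobile}. So case (ii) contributes at most $T^{n(n+1)/2-1/4+\epsilon}$ polynomials. With $\eta_0=\epsilon/n$, we conclude that $|\EE_n(T)|\leq T^{n(n+1)/2-\eta_0}$.

\medskip
\textbf{Step 5: Moving a mobile matrix to the target.}
\medskip

Suppose that $P=\chi_M$ is irreducible and does not belong to $\EE_n(T)$. Its height is at most $\|M\|\leq T$. Let $\lambda_1,\dots,\lambda_n$ be its roots, and choose a mobile matrix $A_0$ with $\chi_{A_0}=P$ and $\|A_0\|\leq T^{1+\epsilon}$.

Let $N$ be either $A_0$ or $M$. Since (i) fails, the spectral projections of $N$ satisfy
\[ \Big\|\prod_{j\neq i}\frac{N-\lambda_jI}{\lambda_i-\lambda_j}\Big\|\ll T^{2n\epsilon}. \]
Let $V_N$ be the matrix whose $i$th column is a unit eigenvector of $N$ for $\lambda_i$. We choose real vectors for real roots and conjugate vectors for conjugate roots. The $i$th spectral projection is the product of the $i$th column of $V_N$ and the $i$th row of $V_N^{-1}$. Hence $\|V_N\|\ll1$ and $\|V_N^{-1}\|\ll T^{2n\epsilon}$.

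The matrix $h_0=V_{A_0}V_M^{-1}$ is real, satisfies $M=h_0^{-1}A_0h_0$, and has $\|h_0^{\pm1}\|\ll T^{2n\epsilon}$. Rescale it to $h\in G$. Then $\|h^{\pm1}\|\leq\|h_0\|\|h_0^{-1}\|\ll T^{4n\epsilon}$, so $h\in G(H)$. Since $A_0$ is mobile, there is $u$ with $\|u-I\|\leq3/H$ such that
\[ A=(hu)^{-1}A_0(hu)=u^{-1}Mu \]
is integral. It has characteristic polynomial $P$, and $\|A-M\|\leq12T^{1-\delta}$ by \eqref{eq:conj}.

As $\eta_0$ is smaller than both $\delta$ and $1/(C+3)$, this bound and \eqref{eq:error1} prove the theorem.\qed

\section{Positive matrices}\label{sec:positive}

\begin{proof}[Proof of Theorem \ref{thm:local-global}]
Let $2\eta$ be the smaller of the exponents given by Theorem \ref{thm:approx} in dimensions $n$ and $n+1$. For a polynomial $P$ of height at least $1$, let $T(P)$ be the least power of two that is at least $n+1$ times the height of $P$. Let $\EE_n$ be the set of $P$ for which $T(P)$ is large enough for Theorem \ref{thm:approx} and $P\in\EE_n(T(P))$. Summing over powers of two shows that $\EE_n$ has $O(T^{n(n+1)/2-\eta})$ members of height at most $T$.

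Let $P=(x-\lambda)q$ be as in the statement, and put $s=\lambda^{1-\eta}$. The roots of $q$ have absolute value at most $\lambda-s$, so $P$ has height $\lambda$. In case a) put $m=n$ and $Q=P$. In case b) put $m=n+1$ and $Q=xP$. In both cases $(\lambda-s,Q/(x-\lambda))$ is realisable in dimension $m$. Moreover $Q\notin\EE_m(T(P))$, in case b) because $Q$ is reducible.

Lemma \ref{lem:nonneg}a) gives a real $m\times m$ matrix $M$ with entries at least $s/m$, row sums $\lambda$, and $Q\mid\chi_M$. Its norm is at most $m\lambda\leq T(P)$. By Theorem \ref{thm:approx} there is an integral matrix $A$ with $Q\mid\chi_A$ and
\[ \|A-M\|\leq T(P)^{1-2\eta}\leq2(n+1)\lambda^{1-2\eta}\leq\frac{s}{4m^2}, \]
provided $\Lambda$ is large enough. So all entries of $A$ are at least $c=s/(2m)$, and all its row sums are at most $\lambda+c/2$. In particular $A$ is positive and $\spr(A)\leq\lambda+c/2$.

By Lemma \ref{lem:nonneg}b), every eigenvalue other than $\spr(A)$ has absolute value at most $\lambda-c/2$. Since $\lambda$ is an eigenvalue, $\spr(A)=\lambda$. In case b) the degree of $Q$ is $m$, so $\chi_A=xP$.
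\end{proof}

\begin{remark}
As a by-product, the arithmetic factor in the bound of \cite{Yaz22} can be removed for all Perron numbers. Fix $d\geq2$ and $\rho_0<1$, and choose $m\geq3$ with $\cos(\pi/m)>\rho_0$. Lemma \ref{lem:nonneg}c) and Theorem \ref{thm:local-global}a) give $d_{PF}(\lambda)\leq md$ for every sufficiently large $\lambda$ of degree $d$ with $\rho\leq\rho_0$. Only finitely many such $\lambda$ remain, and Lind's theorem applies to each.
\end{remark}

\section{Typical Perron numbers}\label{sec:typical}

Fix $d\geq2$, and identify monic real polynomials of degree $d$ with $\R^d$ through their coefficients. Put $P^{[T]}(x)=T^{-d}P(Tx)$. As $P$ ranges over the integer polynomials, $P^{[T]}$ ranges over a grid whose cells have volume $T^{-d(d+1)/2}$ and diameter tending to zero. So, for a bounded set $\mathcal{A}\subset\R^d$ whose boundary has measure zero,
\begin{equation}\label{eq:count}
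\#\{P: P^{[T]}\in\mathcal{A}\}=(\vol\mathcal{A}+o(1))\,T^{d(d+1)/2}.
\end{equation}
Every semi-algebraic set has boundary of measure zero.

Let $\mathcal{S}$ be the set of polynomials $(x-r)q$ of degree $d$ with $0<r\leq1$ and $q$ of height less than $r$. Let $\mathcal{R}_n\subset\mathcal{S}$ be the subset on which $(r,q)$ is realisable in dimension $n$. These sets are bounded, and they are semi-algebraic by the Tarski--Seidenberg theorem. They increase with $n$, they are empty for $n<d$, and their union is $\mathcal{S}$ by Lemma \ref{lem:nonneg}c).

Let $\mathcal{U}_n$ be the interior of $\mathcal{R}_n\setminus\mathcal{R}_{n-1}$. Then
\begin{equation}\label{eq:exhaust}
\sum_{n\geq d}\vol\mathcal{U}_n=\vol\mathcal{S}.
\end{equation}
Also $\vol\mathcal{U}_d>0$. Indeed, if $c_i>0$ and $\sum c_i<1$, then $x^d-\sum_{i=1}^dc_ix^{d-i}$ has a primitive companion matrix and so lies in $\mathcal{R}_d$.

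\begin{lem}\label{lem:compact}
Let $\mathcal{K}\subset\mathcal{U}_n$ be compact, and let $T$ be large in terms of $\mathcal{K}$ and $n$. Let $P\notin\EE_n$ be a monic integer polynomial with $P^{[T]}\in\mathcal{K}$, and let $\lambda$ be its dominant root. Then $P$ divides the characteristic polynomial of a positive integral $n\times n$ matrix with spectral radius $\lambda$.
\end{lem}

\begin{proof}
On $\mathcal{S}$, both $r$ and $q$ depend continuously on the polynomial $(x-r)q$. By compactness there is $s_0>0$ such that, for all $(x-r)q\in\mathcal{K}$ and $0\leq s\leq s_0$, the number $r-s$ exceeds the height of $q$ and $(x-r+s)q\in\mathcal{U}_n$. Thus $(r-s,q)$ is realisable in dimension $n$.

If $P^{[T]}\in\mathcal{K}$, then $s_0T\leq\lambda\leq T$. For large $T$ this gives $\lambda\geq\Lambda$ and $\lambda^{1-\eta}\leq s_0T$. After rescaling by $T$, Theorem \ref{thm:local-global}a) applies.
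\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:typical}]
Perron numbers $\lambda\leq T$ of degree $d$ correspond to irreducible $P$ with $P^{[T]}\in\mathcal{S}$. The polynomials of height at most $T$ that have an integer factor of degree $k$, where $0<k<d$, number $O(T^{d(d+1)/2-k(d-k)})$. So by \eqref{eq:count} there are $(\vol\mathcal{S}+o(1))T^{d(d+1)/2}$ such Perron numbers.

Given $\sigma>0$, use \eqref{eq:exhaust} to choose finitely many sets $\mathcal{K}_n\subset\mathcal{U}_n$, each a finite union of closed boxes, with total volume at least $(1-\sigma)\vol\mathcal{S}$. If $P$ is irreducible and $P^{[T]}\in\mathcal{K}_n$, then $d_{\R}(\lambda)=n$. For large $T$, Lemma \ref{lem:compact} gives $d_{PF}(\lambda)\leq n$ unless $n=d$ and $P\in\EE_d$. These exceptions number $o(T^{d(d+1)/2})$. So equality holds throughout \eqref{eq:chain} for a proportion at least $1-\sigma-o(1)$ of the Perron numbers. Let $\sigma\to0$.
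\end{proof}

The same argument shows that $d_{PF}$ has a limiting distribution. Among Perron numbers $\lambda\leq T$ of degree $d$, the proportion with $d_{PF}(\lambda)=n$ tends to $\vol\mathcal{U}_n/\vol\mathcal{S}$.

\begin{proof}[Proof of Theorem \ref{thm:niep}]
Take $d=n$. The characteristic polynomials of non-negative real $n\times n$ matrices of spectral radius at most $1$ form a bounded semi-algebraic set $\mathcal{N}\supset\mathcal{R}_n$. A member of $\mathcal{N}\setminus\mathcal{R}_n$ has a real root and a second root of the same absolute value, counting multiplicity. Such polynomials have measure zero, so $\vol\mathcal{N}=\vol\mathcal{U}_n>0$. Exhaust $\mathcal{U}_n$ by finite unions of closed boxes, and apply \eqref{eq:count} and Lemma \ref{lem:compact} as before.
\end{proof}

\begin{ex}[Cubic numbers]
Suppose that the cubic Perron number $\lambda$ has a non-real conjugate $\lambda'$. By Lemma \ref{lem:nonneg}a) with $s=0$, its real degree is the least $n$ for which $\lambda'/\lambda$ is an eigenvalue of a stochastic $n\times n$ matrix. Karpelevich \cite{Kar51} determined these regions of the unit disc explicitly for all $n$. His description therefore computes $d_{PF}(\lambda)$ for almost all such $\lambda$.

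In general write the minimal polynomial as $(x-\lambda)(x^2-a\lambda x+b\lambda^2)$, so that $|a|-1<b<1$. By Loewy and London \cite{LL78}, $d_{\R}(\lambda)=3$ exactly when $a\geq-1$ and $3b\leq a^2-a+1$. The volume element in these coordinates is $\lambda^5(1-a+b)\,d\lambda\,da\,db$. The integral of $1-a+b$ is $16/3$ over the whole triangle and $61/30$ over the realisable part. So the cubic Perron numbers with $d_{PF}(\lambda)=3$ have density $61/160$.
\end{ex}

\begin{ex}[An arithmetic obstruction]\label{ex:eight}
Put $y=x-\frac12$ and
\[ P=y^8-c_3y^5-c_4y^4-\dots-c_7y-c_8=x^8-4x^7+7x^6+\cdots. \]
Choose the real numbers $c_3,\dots,c_8>0$ in turn so that the remaining coefficients in $x$ are integers. We can make the constant term $-p$ for any sufficiently large prime $p$. All roots then lie outside the closed unit disc, so $P$ is irreducible.

The polynomial $P$ belongs to a primitive real matrix, namely $\frac12I$ plus a non-negative companion matrix. Its dominant root $\lambda$ is therefore a Perron number with $d_{\R}(\lambda)=8$, and $\lambda\to\infty$ with $p$. An integral matrix $A$ with $\chi_A=x^kP$ has $\tr A=4$ and $\tr A^2=2$. It cannot be non-negative, since then $\tr A^2\geq\sum a_{ii}^2\geq\tr A$. Hence $d_{PF}^{irr}(\lambda)>8$. The polynomial $xP$ shows that Theorem \ref{thm:local-global} fails without a margin, even for reducible polynomials.
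\end{ex}

\section{Questions}\label{sec:questions}

The exceptional set is what separates $d$ from $d+1$ for an individual large Perron number whose conjugates are realisable, with a margin, in dimension $d$.

\begin{question}
Can $\EE_n$ be taken empty in Theorem \ref{thm:local-global}?
\end{question}

This would follow from the same assertion for Theorem \ref{thm:approx}, which is a quantitative density statement for the torus orbits attached to every order $\Z[\theta]$. It may be easier, since one only has to reach the cone of positive matrices.

Example \ref{ex:eight} shows that some margin is needed, but gives no indication that it must grow.

\begin{question}
What is the smallest margin that can replace $\lambda^{1-\eta}$ in Theorem \ref{thm:local-global}? Does a constant depending only on $n$ suffice?
\end{question}

\begin{question}[Yazdi \cite{Yaz22}]
Does $d_{PF}(\lambda)=d_{PF}^{irr}(\lambda)$ also hold on the set of density zero left out by Theorem \ref{thm:typical}?
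\end{question}

\begin{thebibliography}{ELMV12}

\bibitem[BH91]{BH91} M. Boyle and D. Handelman, The spectra of nonnegative matrices via symbolic dynamics, \emph{Ann. of Math.} 133 (1991), 249--316.

\bibitem[Bra47]{Bra47} R. Brauer, On the zeta-functions of algebraic number fields, \emph{Amer. J. Math.} 69 (1947), 243--250.

\bibitem[Bra52]{Bra52} A. Brauer, Limits for the characteristic roots of a matrix IV: Applications to stochastic matrices, \emph{Duke Math. J.} 19 (1952), 75--91.

\bibitem[Cas59]{Cas59} J. W. S. Cassels, \emph{An Introduction to the Geometry of Numbers}, Springer, 1959.

\bibitem[COU01]{COU01} L. Clozel, H. Oh and E. Ullmo, Hecke operators and equidistribution of Hecke points, \emph{Invent. Math.} 144 (2001), 327--351.

\bibitem[Duk88]{Duk88} W. Duke, Hyperbolic distribution problems and half-integral weight Maass forms, \emph{Invent. Math.} 92 (1988), 73--90.

\bibitem[ELMV11]{ELMV11} M. Einsiedler, E. Lindenstrauss, P. Michel and A. Venkatesh, Distribution of periodic torus orbits and Duke's theorem for cubic fields, \emph{Ann. of Math.} 173 (2011), 815--885.

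\bibitem[ELMV12]{ELMV12} M. Einsiedler, E. Lindenstrauss, P. Michel and A. Venkatesh, The distribution of closed geodesics on the modular surface, and Duke's theorem, \emph{Enseign. Math.} 58 (2012), 249--313.

\bibitem[GO03]{GO03} W. T. Gan and H. Oh, Equidistribution of integer points on a family of homogeneous varieties: a problem of Linnik, \emph{Compositio Math.} 136 (2003), 323--352.

\bibitem[Kar51]{Kar51} F. I. Karpelevich, On the characteristic roots of matrices with nonnegative elements, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 15 (1951), 361--383.

\bibitem[KOR00]{KOR00} K. H. Kim, N. Ormes and F. Roush, The spectra of nonnegative integer matrices via formal power series, \emph{J. Amer. Math. Soc.} 13 (2000), 773--806.

\bibitem[Laf12]{Laf12} T. J. Laffey, A constructive version of the Boyle--Handelman theorem on the spectra of nonnegative matrices, \emph{Linear Algebra Appl.} 436 (2012), 1701--1709.

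\bibitem[Lan18]{Lan18} E. Landau, Verallgemeinerung eines P\'olyaschen Satzes auf algebraische Zahlk\"orper, \emph{Nachr. Ges. Wiss. G\"ottingen} (1918), 478--488.

\bibitem[Lin84]{Lin84} D. A. Lind, The entropies of topological Markov shifts and a related class of algebraic integers, \emph{Ergodic Theory Dynam. Systems} 4 (1984), 283--300.

\bibitem[LL78]{LL78} R. Loewy and D. London, A note on an inverse problem for nonnegative matrices, \emph{Linear and Multilinear Algebra} 6 (1978), 83--90.

\bibitem[LTZ24]{LTZ24} R. J. Lemke Oliver, J. Thorner and A. Zaman, An approximate form of Artin's holomorphy conjecture and non-vanishing of $L$-functions, \emph{Invent. Math.} 235 (2024), 893--971.

\bibitem[Sun73]{Sun73} J. E. S. Sunley, Class numbers of totally imaginary quadratic extensions of totally real fields, \emph{Trans. Amer. Math. Soc.} 175 (1973), 209--232.

\bibitem[Yaz21]{Yaz21} M. Yazdi, Lower bound for the Perron--Frobenius degrees of Perron numbers, \emph{Ergodic Theory Dynam. Systems} 41 (2021), 1264--1280.

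\bibitem[Yaz22]{Yaz22} M. Yazdi, Non-negative integral matrices with given spectral radius and controlled dimension, \emph{Ergodic Theory Dynam. Systems} 42 (2022); arXiv preprint, January 2021.

\end{thebibliography}

\end{document}
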